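\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\PP}{\mathbb P}
\newcommand{\Pb}{\mathbf P}
\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bz}{\mathbf z}
\newcommand{\eps}{\varepsilon}
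\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Lip}{Lip}
\allowdisplaybreaks

\begin{document}

\title[Stochastic 3D NSE with critical multiplicative noise]{Non-uniqueness in law of stochastic 3D Navier--Stokes equations with critical multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three dimensional Navier--Stokes equations with a noise coefficient that is Lipschitz from $L^2$ to the Hilbert--Schmidt operators with values in $H^{-1}$, and whose Lipschitz constant at high frequencies lies below a universal threshold. Stratonovich transport noise of any intensity, including rough Kraichnan noise, may be added. For every initial condition in $H^{-1}$ we construct infinitely many global probabilistically strong solutions with distinct laws. For subcritical noise and $L^2$ data they are continuous in $L^2$. The space $H^{-1}$ is optimal, and some threshold is necessary. The proof rests on a convex integration scheme whose output is a causal Lipschitz function of the stochastic convolution.
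\end{abstract}

\subjclass[2020]{60H15; 35R60; 35Q30}
\keywords{stochastic Navier--Stokes equations, probabilistically strong solutions, non-uniqueness in law, Kraichnan noise, convex integration}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the stochastic Navier--Stokes system on $\T^3$,
\begin{equation}\label{eq:NS}
\dd u+\dv(u\otimes u)\dd t+\nabla P\dd t=\Delta u\dd t+G(u)\dd W,\qquad \dv u=0,
\end{equation}
for the velocity $u$ and the pressure $P$, together with its perturbations by transport noise.

Convex integration entered fluid dynamics with the work of De Lellis and Sz\'ekelyhidi \cite{DS}. Buckmaster and Vicol \cite{BV} used it to show that finite energy weak solutions of the deterministic system are not unique. Arbitrary $L^2$ data were treated in \cite{BCV,BMS}, and Cheskidov, Zeng and Zhang \cite{CZZ} obtained solutions that are continuous in $L^2$ up to the initial time. For deterministic solutions with data of infinite energy, see the recent work of Cheskidov and Hou \cite{CH}.

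Noise can restore uniqueness, as it does for the transport equation \cite{FGP}, and Agresti \cite{Ag} has shown that a suitable transport noise prevents the blow-up of strong solutions with high probability. For weak solutions the known results are negative. Hofmanov\'a, Zhu and Zhu proved non-uniqueness in law for additive, linear multiplicative and certain regular nonlinear noises \cite{HZZ24}, and constructed global probabilistically strong solutions for additive noise \cite{HZZ23}. Continuity of the energy in the additive case is due to \cite{CZZ}. Pappalettera \cite{Pa} treated Stratonovich transport by finitely many smooth vector fields, using the flow transformation of \cite{HLP}.

The work closest to ours is that of L\"u and Zhu \cite{LZ}. They assume that
\begin{equation}\label{eq:LZ}
G:L^{p_0}\to\HS(\cU;H^{-2\delta_0})\ \text{ is Lipschitz},\qquad 1\le p_0<2,\quad 0\le\delta_0<\tfrac12 ,
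\end{equation}
and obtain, for each $L^2$ datum, infinitely many probabilistically strong solutions of \eqref{eq:NS} in $C([0,\infty);L^{p_0})\cap C((0,\infty);W^{\vartheta,p_0})\cap L^2_{\rm loc}([0,\infty);L^2)$. We know of no result for a wider class of nonlinear coefficients. Both strict inequalities in \eqref{eq:LZ} matter. A new perturbation is negligible in $L^{p_0}$, but its $L^2$ norm is the square root of the stress it removes. For $p_0=2$ it changes the noise by that amount, and the next stress is larger than the previous one. The restriction $\delta_0<1/2$ excludes noise depending on $\nabla u$.

Our purpose is to reach both endpoints, $p_0=2$ and $\delta_0=1/2$, and to show that the second cannot be passed. We also include transport noise that need not generate a smooth flow.

\subsection{Main results}

Let $H^s$ be the Sobolev space of divergence free, mean free fields, let $H=H^0$, and let $\PP$ be the projection onto such fields. We write $P_{\le N}$ and $P_{>N}$ for the sharp Fourier projections. Let $(\Omega,\cF,(\cF_t),\Pb)$ satisfy the usual conditions and carry a cylindrical Wiener process $(\beta,W)$ on $\R^n\times\cU$, where $n\ge0$ and $\cU$ is a separable Hilbert space. Given smooth divergence free fields $\sigma_1,\dots,\sigma_n$ and $\iota\in\{0,1\}$, set
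\[
B_ku=\PP(\sigma_k\cdot\nabla u),\qquad \cL=\Delta+\frac\iota2\sum_{k=1}^nB_k^2 .
\]
We consider the It\^o equation
\begin{equation}\label{eq:main}
\dd u+\PP\dv(u\otimes u)\dd t=(\cL u+F(u))\dd t+\sum_{k=1}^nB_ku\dd\beta_k+G(u)\dd W,\qquad u(0)=u_0 .
\end{equation}
The choice $\iota=1$ gives Stratonovich transport noise. The choice $n=0$, $F=0$ gives \eqref{eq:NS}, with $G$ replaced by $\PP G$.

\begin{assumption}\label{a:main}
There is $\delta\in(0,1]$ such that
\begin{equation}\label{eq:parab}
\frac{1-\iota}2\sum_{k=1}^n(\sigma_k(x)\cdot\xi)^2\le(1-\delta)|\xi|^2,\qquad x\in\T^3,\ \xi\in\R^3 .
\end{equation}
The maps $F:H\to H^{-2}$ and $G:H\to\HS(\cU;H^{-1})$ are Lipschitz, and
\[
L_\infty:=\lim_{N\to\infty}\big(\Lip(P_{>N}F)+\Lip(P_{>N}G)\big)<c_*\delta ,
\]
where $c_*>0$ is the universal constant fixed in \eqref{eq:cstar}.
\end{assumption}

If $n=0$ or $\iota=1$, then \eqref{eq:parab} holds with $\delta=1$. Apart from the condition on $L_\infty$, the Lipschitz constants of $F$ and $G$ are arbitrary.

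\begin{definition}\label{d:sol}
An analytically weak solution of \eqref{eq:main} up to a stopping time $\tau$ is an adapted process $u$ with the following properties.
\begin{enumerate}
\item For some $m$ and all $T<\infty$, its paths lie in $L^2(0,T\wedge\tau;H)\cap C([0,T\wedge\tau];H^{-m})$.
\item For each smooth $\phi\in H$, almost surely for all finite $t\le\tau$,
\begin{align*}
\langle u(t)-u_0,\phi\rangle={}&\int_0^t\big(\langle u\otimes u,\nabla\phi\rangle+\langle u,\cL\phi\rangle+\langle F(u),\phi\rangle\big)\dd s\\
&-\sum_k\int_0^t\langle u,B_k\phi\rangle\dd\beta_k+\int_0^t\langle G(u)\dd W,\phi\rangle .
\end{align*}
\end{enumerate}
It is global if $\tau=\infty$. It is probabilistically strong if it is adapted to the augmented filtration generated by $u_0$, $\beta$ and $W$.
\end{definition}

\begin{theorem}\label{t:main}
Let Assumption \ref{a:main} hold, and let $u_0$ be an $\cF_0$-measurable random variable in $H^{-1}$.
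\begin{enumerate}
\item Equation \eqref{eq:main} has infinitely many global, analytically weak and probabilistically strong solutions with pairwise distinct laws. Their paths lie in $C([0,\infty);H^{-1})\cap L^2_{\rm loc}([0,\infty);H)$.
\item Suppose also that $n=0$, that $u_0\in H$ almost surely, and that for some $s\in[0,1)$
\begin{equation}\label{eq:sub}
\|F(u)\|_{H^{-1-s}}+\|G(u)\|_{\HS(\cU;H^{-s})}\le C(1+\|u\|_{L^2}),\qquad u\in H .
\end{equation}
Then these solutions lie in $C([0,\infty);L^2)$. For every $p\in[1,2)$ they also lie in $C((0,\infty);W^{\vartheta,p})$ for some $\vartheta>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Under Assumption \ref{a:main}, uniqueness in law fails for \eqref{eq:main} for every initial law on $H^{-1}$.
\end{corollary}

Under \eqref{eq:LZ} one has $L_\infty=0$ and \eqref{eq:sub}. Thus Theorem \ref{t:main} contains the theorem of \cite{LZ} on the Cauchy problem, and adds continuity of the energy even in that setting.

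The second result shows that the hypotheses are close to necessary. Let $e_1,e_2,e_3$ be the coordinate vectors, and set
\[
k_j=2^j,\qquad \phi_j=\sqrt2\cos(k_jx_1)e_2,\qquad \psi_j=\sqrt2\sin(k_jx_1)e_2 .
\]
Let $b_j,b_j'$, $j\ge1$, be the coordinates of $W$.

\begin{theorem}\label{t:no}
Let $F=0$ and $u_0\in H^{-1}$. In each of the following cases, \eqref{eq:main} has no solution up to a stopping time $\tau$ with $\Pb(\tau>0)>0$.
\begin{enumerate}
\item $n=0$ and $G\dd W=\sum_jk_j\phi_j\dd b_j$. Here $G\in\HS(\cU;H^{-s})$ for every $s>1$.
\item $n=1$, $\iota=0$, $\sigma_1=\sqrt2\,e_1$ and $G\dd W=\sum_jj^{-1}k_j(\phi_j\dd b_j+\psi_j\dd b_j')$. Here $G\in\HS(\cU;H^{-1})$.
\end{enumerate}
\end{theorem}

By (1), the range $\delta_0\le1/2$ is optimal. By (2), one cannot allow $\delta=0$ in \eqref{eq:parab}. Regarding $B_1$ as a component of $G$ in (2) gives an example with $n=0$ and $L_\infty=\sqrt2$, so the condition on $L_\infty$ cannot be dropped.

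\begin{remark}
We do not determine the best $c_*$. We do not prescribe the energy as in \cite{CZZ,LZ}, and we do not address the stationary solutions of \cite{LZ}. For finitely many smooth transport fields and $L^2$ data, the solutions of \cite{Pa} have more regularity than we prove. No energy inequality is asserted.
\end{remark}

The main idea is to keep the stochastic equation out of the iteration. We build a deterministic map that sends a path $z$ to a solution of the nonlinear equation shifted by $z$. This map is causal and Lipschitz in $L^2_{t,x}$ with a universal constant, so \eqref{eq:main} can be solved by contraction. To avoid the square root, we write each stress as a quadratic form $Q(Y)$ and take amplitudes that are homogeneous of degree one in $Y$. The nearest earlier result on parameter dependence that we know is due to Anjolras \cite{An}, who joins weak Euler solutions by $1/2$-H\"older paths.

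Several ingredients are borrowed. The intermittent jets and their correctors come from \cite{BCV,BVs}. Frequencies are chosen qualitatively at each step, as in \cite{MS}. The splitting into a stochastic equation and a random PDE, the time cut-offs and the restart at stopping times follow \cite{BMS,HZZ23,LZ}. One-sided mollification of the Brownian motions is used in \cite{HLP,Pa}, there inside the flow. The $H^{-1}$ norm is used for Kraichnan noise in \cite{CM}.

Section \ref{s:pre} fixes notation, and Section \ref{s:lin} contains the linear stochastic estimates. The Lipschitz map is built in Section \ref{s:map} from an iteration step proved in Section \ref{s:step}. Theorems \ref{t:main} and \ref{t:no} are proved in Sections \ref{s:cauchy} and \ref{s:no}.

\subsection{Examples}

\subsubsection{Noise depending on the energy}
If $G:H\to\HS(\cU;H^{-s})$ is Lipschitz for some $s\in[0,1)$, then $\Lip(P_{>N}G)\lesssim N^{s-1}$. Both parts of Theorem \ref{t:main} therefore apply to \eqref{eq:NS}, with no smallness condition. An example is $G(u)=\|u\|_{L^2}G_0$ with $0\ne G_0\in\HS(\cU;H)$. It is not continuous for any $L^{p_0}$ norm with $p_0<2$.

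\subsubsection{Noise in divergence form}
Let $G(u)\dd W=\sum_j\PP\dv g_j(x,u)\dd b_j$, with measurable matrix-valued $g_j$ satisfying
\[
\sum_j\|g_j(\cdot,0)\|_{L^2}^2<\infty,\qquad \sum_j|g_j(x,v)-g_j(x,v')|^2\le L^2|v-v'|^2 .
\]
Then $L_\infty\le L$, so part (1) applies when $L<c_*$. No regularity in $x$ is needed.

\subsubsection{Kraichnan noise}
Let $l_j\in\mathbb Z^3\setminus\{0\}$ and $\theta_j\in\R^3$ satisfy $\theta_j\cdot l_j=0$ and $\sum_j|\theta_j|^2<\infty$. Put $\sigma_{2j-1}=\theta_j\cos(l_j\cdot x)$ and $\sigma_{2j}=\theta_j\sin(l_j\cdot x)$. This covers the Kraichnan model with any positive H\"older exponent and any intensity.

\begin{proposition}
Let $G$ satisfy Assumption \ref{a:main} with $F=0$ and $\delta=1$. Then Theorem \ref{t:main}(1) holds for \eqref{eq:NS} with the additional noise $\sum_{k\ge1}B_ku\circ\mathrm d\beta_k$, understood in It\^o form.
\end{proposition}

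\begin{proof}
Let $\PP_m$ be the symbol of $\PP$ at $m\in\mathbb Z^3$. Writing the sine and cosine as exponentials shows that $B_{2j-1}^2+B_{2j}^2$ is the Fourier multiplier
\[
-\tfrac12(\theta_j\cdot m)^2\,\PP_m(\PP_{m+l_j}+\PP_{m-l_j}).
\]
Its norm from $H$ to $H^{-2}$ is at most $|\theta_j|^2$. Since $B_ku=\PP\dv(u\otimes\sigma_k)$, we also have $\|B_{2j-1}u\|_{H^{-1}}^2+\|B_{2j}u\|_{H^{-1}}^2\le|\theta_j|^2\|u\|_{L^2}^2$.

Take $n=2j_0$ and $\iota=1$. Set $F=\frac12\sum_{k>n}B_k^2$ and append $(B_k)_{k>n}$ to $G$. This raises $L_\infty$ by at most $\eps/2+\eps^{1/2}$, where $\eps=\sum_{j>j_0}|\theta_j|^2$. As $c_*$ does not depend on the $\sigma_k$, Assumption \ref{a:main} holds for large $j_0$.
\end{proof}

\section{Preliminaries}\label{s:pre}

\subsection{Notations}
The torus $\T^3=(\R/2\pi\mathbb Z)^3$ carries normalized measure, and matrices carry the Frobenius norm. We put $a\odot b=a\otimes b+b\otimes a$. The norm of $H^s$ is given by $\|u\|_s^2=\sum_{m\neq0}|m|^{2s}|\hat u(m)|^2$, and the same symbol is used for $\HS(\cU;H^s)$. For an arbitrary function, $\|\cdot\|_0$ is its $L^2(\T^3)$ norm.

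Throughout, $I=[0,h]$ with $0<h\le1$, and $\|\cdot\|$ is the norm of $L^2(I\times\T^3)$. The space $\cY=L^2(I;H)\cap C(I;H^{-1})$ carries the larger of its two norms. We write $\tn{\cdot}_s$ for the $L^2(\Omega\times I)$ norm of $\|\cdot\|_s$, and $\tn\cdot=\tn\cdot_0$. Processes measured in these norms are progressively measurable.

Fix a nonnegative $\varphi\in C_c^\infty(0,1)$ of integral one, and let $\varphi_\ell=\ell^{-1}\varphi(\cdot/\ell)$. Functions on $I$ are extended by zero before convolution in time.

\subsection{The operators $\cR$ and $\cT$}
The symmetric matrix $\cR f=\Delta^{-1}(\nabla\PP f+(\nabla\PP f)^T)$ satisfies $\dv\cR f=\PP f$. The operators $\PP$, $\cR$ and $\cR\partial_j$ are bounded on $L^p$ for $1<p<\infty$. Hence $\cR B_k:L^p\to L^p$ and $\cR\cL:W^{1,p}\to L^p$ are bounded.

For a matrix field $\Sigma$, set
\[
\cT\Sigma(t)=\int_0^te^{(t-s)\Delta}\PP\dv\Sigma(s)\dd s .
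\]
The energy estimate gives
\begin{equation}\label{eq:T}
\|\cT\Sigma\|_{C([0,t];H)}\le\|\Sigma\|_{L^2((0,t)\times\T^3)} .
\end{equation}
It also shows that $\cT$ is bounded from $L^2(I\times\T^3)$ to $L^2(I;H^1)\cap H^1(I;H^{-1})$. By the Arzel\`a--Ascoli theorem and interpolation, $\cT:L^2(I\times\T^3)\to\cY$ is compact.

\subsection{The operator $\Pi_N$}
For $u_0\in H^{-1}$, $z\in L^2(I;H)$ and $N\ge1$, let
\[
\Pi_Nz=\varphi_{1/N}*_tP_{\le N}z,\qquad Z^N=P_{\le N}e^{t\Delta}u_0+\Pi_Nz,\qquad Z^\infty=e^{t\Delta}u_0+z,
\]
and put $Z^0=0$. Then $Z^N\to Z^\infty$ in $L^2(I;H)$.

\begin{lemma}\label{l:Pi}
\begin{enumerate}
\item There is a universal $C$ such that, for all integers $0=N_0<N_1<\cdots$,
\[
\sum_{q\ge1}\|Z^{N_q}-Z^{N_{q-1}}\|^2\le C(\|u_0\|_{-1}^2+\|z\|^2).
\]
\item As $N\to\infty$, $\|\cT((Z^\infty-Z^N)\odot b)\|_{\cY}\to0$ uniformly over $\|u_0\|_{-1}+\|z\|\le1$ and $\|b\|_{C^1(I\times\T^3)}\le1$.
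\end{enumerate}
\end{lemma}

\begin{proof}
(1) For the terms with $u_0$, use orthogonality and $\|e^{t\Delta}u_0\|\le\|u_0\|_{-1}$. The space-time symbol of $\Pi_N$ is $\hat\varphi(\tau/N)\mathbf 1_{|m|\le N}$. For each $(\tau,m)$, its total variation in $N$ is at most $1+\|\hat\varphi'\|_{L^1}$. Plancherel's theorem gives the claim.

(2) Consider any sequence of admissible data with $N\to\infty$. The adjoints of the maps $(u_0,z)\mapsto Z^\infty-Z^N$ tend to zero strongly, so $Z^\infty-Z^N$ tends to zero weakly in $L^2$. Along a subsequence the fields $b$ converge uniformly, and so the products tend to zero weakly. Now use the compactness of $\cT$.
\end{proof}

\section{Stochastic convolution}\label{s:lin}

In this section $C_\sigma$ depends only on $\sigma_1,\dots,\sigma_n$ and $\delta$.

\begin{lemma}\label{l:coer}
Under \eqref{eq:parab}, every $X\in H$ satisfies
\[
2\langle\cL X,X\rangle_{-1}+\sum_k\|B_kX\|_{-1}^2\le-\delta\|X\|_0^2+C_\sigma\|X\|_{-1}^2 .
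\]
\end{lemma}

\begin{proof}
Let $\Lambda=(-\Delta)^{1/2}$ and $C_k=\Lambda^{-1}B_k\Lambda-B_k$. Since $\hat\sigma_k(m-m')\cdot m'=\hat\sigma_k(m-m')\cdot m$, the Fourier kernel of $C_k$ is bounded by $|m-m'||\hat\sigma_k(m-m')|$. So $C_k$ is bounded on $H$.

Let $X$ be smooth and $g=\Lambda^{-1}X$. As $B_k$ is skew-symmetric,
\begin{align*}
\iota\langle B_k^2X,X\rangle_{-1}+\|B_kX\|_{-1}^2
&=\iota\langle(B_k+C_k)g,(-B_k+C_k^*)g\rangle+\|(B_k+C_k)g\|_0^2\\
&\le(1-\iota)\|\sigma_k\cdot\nabla g\|_0^2+C_\sigma\|X\|_0\|X\|_{-1}.
\end{align*}
Sum over $k$, and use \eqref{eq:parab}, $\|\nabla g\|_0=\|X\|_0$ and $\langle\Delta X,X\rangle_{-1}=-\|X\|_0^2$. Young's inequality and density finish the proof.
\end{proof}

\begin{lemma}\label{l:lin}
There is $h_0\in(0,1]$, depending only on the $\sigma_k$ and $\delta$, with the following property. Let $h\le h_0$, let $u_0\in L^2(\Omega,\cF_0;H^{-1})$, and let $\tn{\rho_1}$, $\tn{\rho_2}$, $\tn f_{-2}$ and $\tn g_{-1}$ be finite. Then
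\begin{equation}\label{eq:X}
\dd X=\big(\cL(X+\rho_1)-\Delta\rho_2+f\big)\dd t+\sum_kB_k(X+\rho_1)\dd\beta_k+g\dd W,\qquad X(0)=u_0,
\end{equation}
has a unique solution with $\tn X<\infty$ and paths in $C(I;H^{-1})$. For every $N\ge1$,
\begin{align*}
\tn X\le{}&C_\sigma\big(\|u_0\|_{L^2(\Omega;H^{-1})}+\tn{\rho_1}+\tn{\rho_2}\big)\\
&+\frac4\delta\big(\tn{P_{>N}f}_{-2}+\tn{P_{>N}g}_{-1}\big)+C_\sigma N^2h^{1/2}\big(\tn f_{-2}+\tn g_{-1}\big).
\end{align*}
\end{lemma}

\begin{proof}
We work in the triple $H\subset H^{-1}\subset H^{-2}$. The coefficients are affine and bounded, and Lemma \ref{l:coer} gives monotonicity and coercivity. The variational theory \cite[Theorems 4.2.4 and 4.2.5]{LR} therefore gives a unique solution and It\^o's formula for $\|X\|_{-1}^2$. By Lemma \ref{l:coer} and Young's inequality,
\[
\frac{\mathrm d}{\mathrm dt}\E\|X\|_{-1}^2+\frac\delta2\E\|X\|_0^2\le\E\Big[C_\sigma\big(\|X\|_{-1}^2+\|\rho_1\|_0^2+\|\rho_2\|_0^2\big)+\frac4\delta\|f\|_{-2}^2+\|g\|_{-1}^2\Big].
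\]
Choose $h_0$ with $e^{C_\sigma h_0}\le2$. Gronwall's lemma bounds $\tn X$ by the first term in the statement plus $\frac4\delta(\tn f_{-2}+\tn g_{-1})$.

Now let $X'=\int_0^tP_{\le N}f\dd s+\int_0^tP_{\le N}g\dd W$, so that $\tn{X'}\le N^2h^{1/2}(\tn f_{-2}+\tn g_{-1})$. The process $X-X'$ solves \eqref{eq:X} with $\rho_1+X'$, $P_{>N}f$ and $P_{>N}g$ in place of $\rho_1$, $f$ and $g$. Apply the bound just proved to $X-X'$.
\end{proof}

The next lemma is needed only for Theorem \ref{t:main}(2).

\begin{lemma}\label{l:conv}
Let $s\in[0,1)$, $\nu=(1-s)/4$, $r\in[2,\infty)$ and $T<\infty$. Suppose that $\|f\|_{-1-s}+\|g\|_{-s}\in L^r(0,T)$ almost surely, and let
\[
z(t)=\int_0^te^{(t-t')\Delta}(f\dd t'+g\dd W).
\]
Define $\bar r$ by $1/\bar r=\max\{1/r-\nu/2,0\}$. Then $\|z-\Pi_Nz\|_{L^{\bar r}(0,T;H)}=O(N^{-\nu/2})$ almost surely. If $r>2/\nu$, then also $z\in C([0,T];H^\nu)$.
\end{lemma}

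\begin{proof}
By stopping, we may assume that the $L^r$ norm in the hypothesis is bounded. The factorization formula \cite[Section 5.3]{DZ} gives $z=k*_t\tilde z$, where
\[
k(t)=t^{\nu-1}e^{t\Delta}\mathbf 1_{t>0},\qquad \tilde z(t)=\frac{\sin\pi\nu}\pi\int_0^t(t-t')^{-\nu}e^{(t-t')\Delta}(f\dd t'+g\dd W).
\]
The kernels $t^{-\nu-(1+s)/2}$ and $t^{-2\nu-s}$ are integrable at zero. The Burkholder--Davis--Gundy and Young inequalities give $\tilde z\in L^r(\Omega\times(0,T);H)$.

Let $1/b=1-\nu/2$. In the operator norm on $H$ we have $|k(t)|+t|k'(t)|\lesssim t^{\nu-1}$ and $|P_{>N}k(t)|\le t^{\nu-1}e^{-N^2t}$. Hence $\|k-k(\cdot-a)\|_{L^b}\lesssim a^{\nu/2}$ and $\|P_{>N}k\|_{L^b}\lesssim N^{-\nu}$. Thus $\|k-\Pi_Nk\|_{L^b}\lesssim N^{-\nu/2}$, and Young's inequality proves the first claim. The second follows from H\"older's inequality, since the norm of $k(t):H\to H^\nu$ is $O(t^{\nu/2-1})$.
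\end{proof}

\section{Construction of a Lipschitz solution map}\label{s:map}

This section and the next are deterministic.

\subsection{Notations on families and iteration set up}
Fix $h,\eta\in(0,1]$, $M\ge1$, $K\ge4$ and $\alpha=0.49$. Let $\mathcal C$ be the closure in $C^\alpha(I;\R^n)$ of the smooth paths starting at zero, normed by the H\"older seminorm. Let $\mathfrak B$ be the set of
\[
\bz=(u_0,\beta,z)\in H^{-1}\times\mathcal C\times L^2(I;H)
\]
whose three components have norm at most $M$. The sum of the three norms is denoted by $|\bz|$.

A \emph{family} is a function $a(\bz)(t,x)$ depending on $\bz\in\mathfrak B$. It is \emph{causal} if, for every $t\in(0,h]$, its restriction to $[0,t]$ depends only on $u_0$ and the restrictions of $\beta$ and $z$ to $[0,t]$.

To estimate size and Lipschitz constant together, we let $\D$ range over all evaluations and all difference quotients:
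\[
\D a=a(\bz)\qquad\text{or}\qquad\D a=\frac{a(\bz)-a(\bz')}{|\bz-\bz'|},\quad\bz\ne\bz'.
\]
Each $\D$ commutes with linear operators that do not depend on $\bz$. Define
\[
\|a\|_{\cA^j}=\sup_\D\|\D a\|_{C^j(I\times\T^3)},\qquad a^\sharp(t,x)=\sup_\D|\D a(t,x)|,\qquad[a]_p=\sup_{t\in I}\|a^\sharp(t)\|_{L^p}.
\]
Let $\cA$ be the class of causal families with $\|a\|_{\cA^j}<\infty$ for every $j$. It contains $Z^N$ for finite $N$, and every smooth function independent of $\bz$.

\begin{lemma}\label{l:A}
\begin{enumerate}
\item The class $\cA$ is closed under products, derivatives, $\PP$, $\cR$ and $\cT$. It is also closed under composition with a function that is smooth near a closed convex set containing all values of the family. For $a\in\cA$ the function $a^\sharp$ is continuous. Any two families satisfy $(ab)^\sharp\le2a^\sharp b^\sharp$.
\item Let $T_t$, $t\in I$, be continuous linear operators on $C^\infty(\T^3)$, independent of $\bz$, with $\|T_t\phi\|_{L^p}\le\kappa\|\phi\|_{C^j}$. Then $[T_ta(t)]_p\le C_j\kappa\|a\|_{\cA^{j+4}}$ for all $a\in\cA$.
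\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use Leibniz' rule, elliptic and parabolic regularity, and the identity
\[
\Psi(a)-\Psi(a')=\int_0^1\nabla\Psi(a'+r(a-a'))\dd r\,(a-a').
\]
The function $a^\sharp$ is a supremum of uniformly bounded, uniformly Lipschitz functions.

(2) The Fourier coefficients satisfy $|\D\hat a(t,m)|\le C_j(1+|m|)^{-j-4}\|a\|_{\cA^{j+4}}$. Hence, pointwise,
\[
(T_ta(t))^\sharp\le C_j\|a\|_{\cA^{j+4}}\sum_m(1+|m|)^{-j-4}|T_te^{im\cdot x}|.
\]
Now take $L^p$ norms.
\end{proof}

By part (2), an $L^p$ estimate that is linear in a smooth amplitude also holds in the stronger norm $[\cdot]_p$.

For $w\in\cA$ with $w=\PP w$, define the pathwise integral $\sum_k\int_0^tB_kw\dd\beta_k$ by
\[
J[w](t)=\sum_k\Big(B_kw(t)\beta_k(t)-\int_0^tB_k\partial_sw(s)\beta_k(s)\dd s\Big).
\]

\begin{theorem}\label{t:map}
There is a constant $C_*$, independent of $h,\eta,M,K$ and the $\sigma_k$, for which the following holds. There exist causal families $w,y,\zeta:\mathfrak B\to\cY$ that vanish at $t=0$, with $\zeta=0$ if $n=0$, and have these properties.
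\begin{enumerate}
\item For every $\D$, $\ \|\D w\|_{C(I;H^{-1})}+\|\D y\|_\cY+\|\D\zeta\|_\cY\le\eta$.
\item For $\bz,\bz'\in\mathfrak B$,
\[
K/3\le\|w(\bz)\|\le C_*(K+\|u_0\|_{-1}+\|z\|),\qquad\|w(\bz)-w(\bz')\|\le C_*|\bz-\bz'|.
\]
\item There are $w^{(q)}\in\cA$ converging to $w$ in $C(I;H^{-1})$, uniformly on $\mathfrak B$, such that with $U=e^{t\Delta}u_0+z+w+y$,
\[
(w+y+\zeta)(t)=\int_0^t\big(\cL w+\Delta y-\PP\dv(U\otimes U)\big)\dd s+\lim_{q\to\infty}J[w^{(q)}](t)
\]
as distributions on $\T^3$, for every $t\in I$.
\item Let $u_0\in H$, $t_0\in I$ and $r\in[2,\infty]$. If $\|z-\Pi_Nz\|_{L^r(0,t_0;H)}=O(N^{-\gamma})$ for some $\gamma\in(0,1]$, then $w+y\in L^r(0,t_0;H)$. If $r=\infty$, then $w+y\in C([0,t_0];H)$.
\end{enumerate}
\end{theorem}

Stresses will be represented as follows. For $Y=(Y^1,Y^2,Y^3,Y^4,\mu,S)$, with $Y^i\in\R^3$, $\mu\in\R$ and $S$ a symmetric matrix, put
\[
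Q(Y)=Y^1\odot Y^2+Y^3\odot Y^4+\mu S,\qquad\text{so that }|Q(Y)|\le|Y|^2 .
\]
The main iteration is the next proposition, which is proved in Section \ref{s:step}.

\begin{proposition}\label{p:step}
There is a universal $C_0\ge1$ with the following property. Let $\bar U,Y\in\cA$, where $\bar U$ is vector-valued and the component $\mu$ of $Y$ is positive and independent of $\bz$. Let $\chi\in C^\infty(I;[0,1])$ vanish near zero, and let $\eps>0$. Then there are $w,f,R\in\cA$, with $w=\PP w$, $w(0)=0$ and $R$ symmetric, such that
\begin{equation}\label{eq:step}
\partial_tw-\cL w+\PP\dv\big(w\otimes w+\bar U\odot w+\chi^2Q(Y)\big)=f+\PP\dv R .
\end{equation}
Moreover $f=\PP f$, and $f=0$ if $n=0$. With $\zeta=J[w]-\int_0^tf\dd s$,
\begin{equation}\label{eq:small}
[R]_1+[w]_1+[\zeta]_2+\sup_{\D,t}\|\D w(t)\|_{-1}\le\eps .
\end{equation}
Finally, for all $t$ and $\D$,
\begin{equation}\label{eq:L2}
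\|\D w(t)\|_0\le C_0\|\D Y(t)\|_0+\eps,\qquad\|w(t)\|_0\ge\chi(t)\|Y(t)\|_0-\eps .
\end{equation}
\end{proposition}

\subsection{Proof of Theorem \ref{t:map}}

\subsubsection{The induction}
Let $\eps_q=2^{-q-2}\eta$ and $\theta=1/(2C_0)$. We construct integers $N_q$ and families $w_q,y_q,f_q,R_q,R_q^\cut\in\cA$. Write
\begin{gather*}
w^{(q)}=\sum_{j=1}^qw_j,\qquad y^{(q)}=\sum_{j=1}^qy_j,\qquad U_q=Z^{N_q}+w^{(q)}+y^{(q)},\\
d_q=U_q-U_{q-1},\qquad\Gamma_q=\eps_q^{-1}(1+\|U_q\|_{\cA^1}).
\end{gather*}
We require at step $q$ that
\begin{equation}\label{eq:ind}
\partial_t(w^{(q)}+y^{(q)})-\cL w^{(q)}-\Delta y^{(q)}+\PP\dv(U_q\otimes U_q)=\sum_{j=1}^qf_j+\PP\dv(R_q+R_q^\cut),
\end{equation}
that $[R_q]_1\le\eps_q^2$, and that for all $\D$ and all $N\ge N_q$,
\begin{equation}\label{eq:ind2}
\|\D R_q^\cut\|\le\frac{\eps_{q+1}}{\Gamma_{q-1}},\qquad\big\|\D\cT\big((Z^N-Z^{N_q})\odot U_{q-1}\big)\big\|_\cY\le\frac{\eps_{q+1}}{\Gamma_{q-1}} .
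\end{equation}
These conditions hold at $q=0$ with $N_0=0$, $U_{-1}=U_0=0$ and $R_0=R_0^\cut=0$. Assume that they hold at step $q$.

\emph{The new frequencies of the input.} By Lemma \ref{l:Pi}(2) and the product rule for difference quotients, we can choose $N_{q+1}>\max\{N_q,e^{\Gamma_q}\}$ so that the second bound in \eqref{eq:ind2} holds at step $q+1$. Define
\[
Z_{q+1}=Z^{N_{q+1}}-Z^{N_q},\qquad y_{q+1}=-\cT\big(Z_{q+1}\odot U_{q-1}+R_q^\cut\big),\qquad\bar Z=Z_{q+1}+y_{q+1}.
\]
By \eqref{eq:T} and \eqref{eq:ind2},
\begin{equation}\label{eq:y}
\Gamma_{q-1}\|\D y_{q+1}\|_\cY\le2\eps_{q+1}.
\end{equation}

\emph{The stress.} Let $\mu_0=Kh^{-1/2}$. For $q\ge1$, choose a smooth positive $\mu_q(t,x)$ with
\[
R_q^\sharp+\eps_q^2\le\mu_q^2\le R_q^\sharp+2\eps_q^2 .
\]
Then $|\D(R_q/\mu_q)|\le\mu_q$ and $\|\mu_q(t)\|_0\le2\eps_q$ for $q\ge1$. Set
\[
Y_{q+1}=\big(\Gamma_{q-1}y_{q+1},\ \Gamma_{q-1}^{-1}U_{q-1},\ \theta^{-1}\bar Z,\ \theta(d_q+\tfrac12\bar Z),\ \mu_q,\ R_q/\mu_q\big)\in\cA .
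\]
With $\bar U=U_q+\bar Z$, expanding the square gives
\begin{equation}\label{eq:alg}
\bar U\otimes\bar U-U_q\otimes U_q+R_q=Z_{q+1}\odot U_{q-1}+Q(Y_{q+1}).
\end{equation}

\emph{The cut-off.} Choose $\chi$ as in Proposition \ref{p:step}, equal to one outside a short initial subinterval of $[0,h/2]$. Put $R_{q+1}^\cut=(1-\chi^2)Q(Y_{q+1})$. If the subinterval is short enough, the first bound in \eqref{eq:ind2} holds at step $q+1$.

\emph{The perturbation.} Apply Proposition \ref{p:step} to $\bar U$, $Y_{q+1}$ and $\chi$, with
\begin{equation}\label{eq:eps}
\eps=\eps_{q+1}^2\Big(1+\sum_{j=1}^q\|w_j\|_{\cA^0}\Big)^{-1}.
\end{equation}
Call the resulting families $w_{q+1},f_{q+1},R_{q+1},\zeta_{q+1}$. Then $U_{q+1}=\bar U+w_{q+1}$. Add \eqref{eq:ind}, \eqref{eq:step} and the heat equation for $y_{q+1}$. In view of \eqref{eq:alg}, the sum is \eqref{eq:ind} at step $q+1$. This closes the induction.

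\subsubsection{Estimate of the perturbations}
Fix $\D$, and put
\[
m_{q+1}(t)=\|\D Z_{q+1}(t)\|_0+\Gamma_{q-1}\|\D y_{q+1}(t)\|_0+\|\D\mu_q(t)\|_0+\eps_q .
\]
Since $\Gamma_{q-1}\ge1$ and $\Gamma_{q-1}^{-1}|\D U_{q-1}|\le\eps_{q-1}$, we have
\[
\|\D Y_{q+1}(t)\|_0\le\theta\|\D d_q(t)\|_0+Cm_{q+1}(t)
\]
with a universal $C$. Now $d_{q+1}=\bar Z+w_{q+1}$ and $C_0\theta=1/2$. So \eqref{eq:L2} gives
\[
\max\big\{\|\D w_{q+1}(t)\|_0,\|\D d_{q+1}(t)\|_0\big\}\le\tfrac12\|\D d_q(t)\|_0+Cm_{q+1}(t).
\]
Iterate from $d_0=0$ and use Young's inequality for sequences. For $r\in[2,\infty]$ and $t_0\in I$, this yields
\begin{equation}\label{eq:sq}
\sum_q\|\D w_q\|_{L^r(0,t_0;H)}^2\le C\sum_q\|m_q\|_{L^r(0,t_0)}^2 .
\end{equation}
The perturbations are almost orthogonal. Indeed, \eqref{eq:small} and \eqref{eq:eps} give $\sum_{j<q}|\langle\D w_j(t),\D w_q(t)\rangle|\le\eps_q^2$. Hence
\begin{equation}\label{eq:orth}
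\bigg|\Big\|\sum_{q=i}^j\D w_q(t)\Big\|_0^2-\sum_{q=i}^j\|\D w_q(t)\|_0^2\bigg|\le\eps_i^2,\qquad1\le i\le j .
\end{equation}

\subsubsection{Passage to the limit}
Lemma \ref{l:Pi}(1) and \eqref{eq:y} give
\[
\sum_q\|m_q\|_{L^2(I)}^2\le C\big(1+\|\D u_0\|_{-1}^2+\|\D z\|^2+\|\D\mu_0\|^2\big).
\]
For an evaluation, $\|\D\mu_0\|=K$. For a difference quotient, $\D\mu_0=0$ and $\|\D u_0\|_{-1}+\|\D z\|\le1$. By \eqref{eq:sq} and \eqref{eq:orth}, the series $w=\sum w_q$ converges in $L^2(I;H)$ and satisfies the upper bounds in (2).

For $t\ge h/2$, \eqref{eq:L2} gives $\|w_1(t)\|_0\ge Kh^{-1/2}-1$. By \eqref{eq:orth},
\[
\|w^{(q)}(t)\|_0^2\ge(Kh^{-1/2}-1)^2-1\ge K^2/(4h).
\]
Thus $\|w\|^2\ge K^2/8$, which proves the lower bound.

Set $y=\sum y_q$ and $\zeta=\sum\zeta_q$. Property (1) and the uniform convergence in (3) follow from \eqref{eq:small}, \eqref{eq:y} and $\sum_{q\ge1}\eps_q=\eta/4$. Integrate \eqref{eq:ind} in time, using $\int_0^tf_j\dd s=J[w_j]-\zeta_j$. Since $U_q\to U$ in $L^2$ and $R_q+R_q^\cut\to0$ in $L^1$, we obtain (3).

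For (4), let $\D$ be evaluation at the given $\bz$. Constants may now depend on $\bz$. For $q\ge1$,
\[
\|Z_{q+1}\|_{L^r(0,t_0;H)}\le\|(P_{\le N_{q+1}}-P_{\le N_q})u_0\|_0+CN_q^{-\gamma},\qquad\|Z_{q+1}\|_{L^2(0,t_0;H)}\le CN_q^{-\gamma}.
\]
By \eqref{eq:T}, \eqref{eq:ind2} and $N_q\ge e^{\Gamma_{q-1}}$,
\[
\Gamma_{q-1}\|y_{q+1}\|_{C([0,t_0];H)}\le C\Gamma_{q-1}^2e^{-\gamma\Gamma_{q-1}}+\eps_{q+1}.
\]
This is summable because $\Gamma_q\ge2^q$. So $y\in C([0,t_0];H)$, and the right side of \eqref{eq:sq} is finite. As $r\ge2$, \eqref{eq:orth} shows that $w^{(q)}$ is Cauchy in $L^r(0,t_0;H)$. For $r=\infty$ the limit is continuous. \qed

\section{Proof of main iteration: Proposition \ref{p:step}}\label{s:step}

We use the jets of Appendix \ref{s:jets} with a large parameter $\lambda$. Implicit constants may depend on $\bar U,Y,\chi,M$ and the $\sigma_k$, but not on $\lambda$, $t$ or $\D$. We put $p_1=36/35$, so that $\varsigma(p_1)=1/16$ in the notation of \eqref{eq:jet}.

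\subsection{The perturbation}
With $r_0$, $\Xi$ and $\gamma_\xi$ from Lemma \ref{l:geo}, define
\[
A_\xi(Y)=r_0^{-1/2}|Y|\,\gamma_\xi\Big(\mathrm{Id}-r_0\frac{Q(Y)}{|Y|^2}\Big),\qquad A_\xi(0)=0 .
\]
This function is smooth away from zero and homogeneous of degree one. It is therefore globally Lipschitz, with a universal constant.

The component $\mu$ of $Y$ is bounded below, so $a_\xi=\chi A_\xi(Y)$ belongs to $\cA$ by Lemma \ref{l:A}(1). Moreover
\begin{equation}\label{eq:amp}
|\D a_\xi|\le\Lip(A_\xi)|\D Y|,\qquad\sum_\xi a_\xi^2\,\xi\otimes\xi=\chi^2\big(r_0^{-1}|Y|^2\mathrm{Id}-Q(Y)\big).
\end{equation}
Taking the trace gives $\sum_\xi a_\xi^2\ge\chi^2|Y|^2$. Define
\[
w^p=\sum_\xi a_\xi\varrho_\xi\xi,\qquad w^{pc}=\sum_\xi\curl\curl(a_\xi V_\xi),\qquad w^t=-\lambda^{-5/4}\sum_\xi\PP(a_\xi^2\varrho_\xi^2\xi),
\]
and let $w=w^{pc}+w^t$. Then $w\in\cA$, $w=\PP w$, and $w$ vanishes near $t=0$.

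\subsection{Estimate of $w$}
The fields $w$, $w^p$, $\partial_tw$ and their images under the linear operators below are finite sums of terms linear in one of $a_\xi$, $a_\xi^2$, $\partial_ta_\xi$, $\partial_t(a_\xi^2)$. By Lemma \ref{l:A}(2), the $L^p$ bounds that follow from \eqref{eq:jet} and \eqref{eq:jet2} therefore hold in $[\cdot]_p$. For $i,j\in\{0,1\}$ and $1<p<\infty$, we obtain
\begin{equation}\label{eq:w}
[\nabla^i\partial_t^jw]_p\lesssim\lambda^{\varsigma(p)-9/8+i+15j/8},\qquad[w^p]_2\lesssim1,\qquad[w-w^p]_2\lesssim\lambda^{-1/8}.
\end{equation}
In the last bound, $w^{pc}-w^p$ contributes $\lambda^{-3/8}$ and $w^t$ contributes $\lambda^{-5/4+9/8}$. Since $L^{6/5}\subset H^{-1}$ on divergence free, mean free fields,
\begin{equation}\label{eq:wweak}
[w]_1+\|\D w(t)\|_{-1}\lesssim[w]_{6/5}\lesssim\lambda^{-3/4}.
\end{equation}

Let $\Theta_\xi=\nabla\Delta^{-1}(\varrho_\xi^2-1)$. By periodicity, rescaling and \eqref{eq:jet2},
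\begin{equation}\label{eq:Theta}
\varrho_\xi^2-1=\dv\Theta_\xi,\qquad\|\Theta_\xi\|_{L^{p_1}}\lesssim\lambda^{-1/8}\|\varrho_\xi^2-1\|_{L^{p_1}}\lesssim\lambda^{-1/16}.
\end{equation}
The supports of the $\varrho_\xi$ are disjoint. Integrating by parts gives
\[
\|\D w^p(t)\|_0^2=\sum_\xi\int(\D a_\xi)^2\varrho_\xi^2\dd x=\sum_\xi\|\D a_\xi(t)\|_0^2+O(\lambda^{-1/16}).
\]
Together with \eqref{eq:amp} and \eqref{eq:w}, this proves \eqref{eq:L2} for large $\lambda$, with a universal $C_0$.

\subsection{Estimate of the transport term}
Let $\ell=\lambda^{-41/20}$, and write $J=J[w]$. Define $f=\partial_t(\varphi_\ell*J)$. The family $J$ is causal, and it is bounded and Lipschitz with values in each $C(I;C^j)$. Hence $f\in\cA$. We have
\[
\zeta(t)=\int\varphi_\ell(s)\big(J(t)-J(t-s)\big)\dd s,\qquad f(t)=\int\varphi_\ell'(s)\big(J(t-s)-J(t)\big)\dd s .
\]
For $0\le s\le t$, integration by parts gives
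\[
J(t)-J(s)=\sum_k\Big(B_kw(t)(\beta_k(t)-\beta_k(s))-\int_s^tB_k\partial_rw(r)(\beta_k(r)-\beta_k(s))\dd r\Big).
\]
If $t-s\le\ell$, the increments of $\beta$ here have majorant at most $M\ell^\alpha$. Since $\ell\lambda^{15/8}\le1$, the argument for \eqref{eq:w} and the boundedness of $\cR B_k$ give
\[
[B_kw]_2+\ell[B_k\partial_tw]_2\lesssim\lambda,\qquad[\cR B_kw]_{p_1}+\ell[\cR B_k\partial_tw]_{p_1}\lesssim\lambda^{-17/16}.
\]
Recall that $J=0$ at nonpositive times. Minkowski's inequality now yields
\begin{equation}\label{eq:noise}
[\zeta]_2\lesssim\ell^\alpha\lambda=\lambda^{-0.0045},\qquad[\cR f]_1\lesssim\ell^{\alpha-1}\lambda^{-17/16}=\lambda^{-0.017}.
\end{equation}

\subsection{The Reynolds stress}
By \eqref{eq:amp} and the disjointness of supports,
\[
\PP\dv\big(w^p\otimes w^p+\chi^2Q(Y)\big)=\sum_\xi\PP\dv\big(a_\xi^2(\varrho_\xi^2-1)\xi\otimes\xi\big).
\]
Since $\xi\cdot\nabla\varrho_\xi^2=\lambda^{-5/4}\partial_t\varrho_\xi^2$, adding $\partial_tw^t$ leaves $\PP\mathcal O$, where
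\[
\mathcal O=\sum_\xi\Big((\xi\cdot\nabla a_\xi^2)(\varrho_\xi^2-1)\xi-\lambda^{-5/4}\partial_t(a_\xi^2)\varrho_\xi^2\xi\Big).
\]
Thus \eqref{eq:step} holds with the symmetric family
\[
R=\cR\big(\partial_tw^{pc}-\cL w+\mathcal O-f\big)+\bar U\odot w+(w\otimes w-w^p\otimes w^p)\in\cA .
\]
As before, Lemma \ref{l:A}(2) and \eqref{eq:jet} give
\[
[\cR\partial_tw^{pc}]_{p_1}\lesssim\lambda^{-17/16-1+15/8}=\lambda^{-3/16},\qquad[\cR\cL w]_{p_1}\lesssim\lambda^{-1/16}.
\]
For the first part of $\mathcal O$, put $g=(\xi\cdot\nabla a_\xi^2)\xi$ and write
\[
g(\varrho_\xi^2-1)=\dv(g\otimes\Theta_\xi)-(\Theta_\xi\cdot\nabla)g .
\]
Then \eqref{eq:Theta} and \eqref{eq:jet2} give $[\cR\mathcal O]_{p_1}\lesssim\lambda^{-1/16}+\lambda^{-5/4+1/16}$. Finally, the product bound of Lemma \ref{l:A}(1) and \eqref{eq:w} give
\[
[\bar U\odot w]_1\lesssim\lambda^{-3/4},\qquad[w\otimes w-w^p\otimes w^p]_1\lesssim[w-w^p]_2([w]_2+[w^p]_2)\lesssim\lambda^{-1/8}.
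\]
With \eqref{eq:wweak} and \eqref{eq:noise}, these bounds prove \eqref{eq:small} for large $\lambda$. \qed

\section{Construction of non-unique solutions to the Cauchy problem}\label{s:cauchy}

With $C_*$ from Theorem \ref{t:map}, set
\begin{equation}\label{eq:cstar}
\kappa=\frac1{50(4+3C_*)},\qquad c_*=\frac\kappa8 .
\end{equation}
Let $h_0$ and $C_\sigma$ be as in Lemma \ref{l:lin}. Using Assumption \ref{a:main}, choose $N$ and then $h\le h_0$ so that
\begin{equation}\label{eq:h}
\frac4\delta\big(\Lip(P_{>N}F)+\Lip(P_{>N}G)\big)+C_\sigma N^2h^{1/2}(\Lip F+\Lip G)\le\kappa .
\end{equation}
Fix $\eta\in(0,1]$ with $3(2C_\sigma+1)\eta\le1/2$. Neither $h$ nor $\eta$ depends on the initial condition.

\begin{proposition}\label{p:local}
Let $u_0$ be $\cF_0$-measurable with $\|u_0\|_{-1}\le L$. Let $K\ge4$ and $\eps>0$. There are a stopping time $\tau\le h$ with $\Pb(\tau<h)\le\eps$, and a solution $u$ up to $\tau$ with paths in $C([0,\tau];H^{-1})$. If $K\ge K_0(L)$, then
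\begin{equation}\label{eq:large}
\Pb\big(\tau=h,\ \|u\|\ge K/12\big)\ge\tfrac{15}{16}-\eps .
\end{equation}
Under the hypotheses of Theorem \ref{t:main}(2), the paths lie in $C([0,\tau];H)$.
\end{proposition}

\subsection{Proof of Proposition \ref{p:local}}

\subsubsection{Truncation}
Let $M\ge\max\{1,L\}$, to be chosen below, and take $w,y,\zeta$ from Theorem \ref{t:map}. For $z\in L^2(I;H)$, define
\[
\pi z(t)=c_z(t)z(t),\qquad c_z(t)=\min\big\{1,(2-2\|z\|_{L^2(0,t;H)}/M)_+\big\}.
\]
This map is causal, and $\|\pi z\|\le\min\{M,\|z\|\}$.

It is also $3$-Lipschitz. Let $t_z$ be the last time in $I$ at which $\|z\|_{L^2(0,t;H)}\le M$, and assume without loss that $t_z\ge t_{z'}$. Then $c_z-c_{z'}$ vanishes after $t_z$ and is bounded by $2\|z-z'\|/M$. The claim follows from
\[
\pi z-\pi z'=(c_z-c_{z'})z+c_{z'}(z-z').
\]

Let $\tau_1$ be the first time at which the $\alpha$-H\"older seminorm of $\beta$ on $[0,t]$ reaches $M$, or $h$ if there is no such time. For a process $z$ with $\tn z<\infty$, we evaluate $w,y,\zeta$ at
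\[
\bz=(u_0,\beta(\cdot\wedge\tau_1),\pi z)\in\mathfrak B .
\]
By causality and continuity in $\bz$, the resulting processes are adapted. They are continuous in $H^{-1}$, and hence progressively measurable.

\subsubsection{The fixed point}
Given $z$, put $u=e^{t\Delta}u_0+z+w+y$. Let $X$ solve \eqref{eq:X} with
\[
\rho_1=y+\zeta,\qquad\rho_2=y,\qquad f=F(u),\qquad g=G(u),
\]
and define $\Phi(z)=X+\zeta-e^{t\Delta}u_0$.

For two inputs, Theorem \ref{t:map} gives $\tn{u-u'}\le(4+3C_*)\tn{z-z'}$. Lemma \ref{l:lin} and \eqref{eq:h} then give
\[
\tn{\Phi(z)-\Phi(z')}\le3(2C_\sigma+1)\eta\tn{z-z'}+\kappa\tn{u-u'}\le\big(\tfrac12+\tfrac1{50}\big)\tn{z-z'}.
\]
The same estimates give
\[
\tn{\Phi(z)}\le C(1+L)+\kappa\tn u\le C'(1+L)+\tfrac1{50}(\tn z+K),
\]
where $C$ and $C'$ do not depend on $M$, $K$ or $L$. So $\Phi$ has a fixed point $z$, and
\begin{equation}\label{eq:z}
\tn z\le2C'(1+L)+K/49 .
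\end{equation}
At the fixed point $u=X+w+y+\zeta$, which is continuous in $H^{-1}$ and starts from $u_0$.

Let $\tau=\tau_1\wedge\inf\{t:\|z\|_{L^2(0,t;H)}\ge M/2\}$. The bound \eqref{eq:z} does not depend on $M$. By Chebyshev's inequality and the H\"older continuity of Brownian motion, we can choose $M$ so that $\Pb(\tau<h)\le\eps$.

\subsubsection{The equation}
On $[0,\tau]$ the truncations are inactive, so the field $U$ of Theorem \ref{t:map}(3) equals $u$. Each $w^{(q)}$ is adapted and $C^1$ in time. Hence $J[w^{(q)}]$ agrees on $[0,\tau]$ with the It\^o integral $\sum_k\int_0^tB_kw^{(q)}\dd\beta_k$. Since $w^{(q)}\to w$ uniformly in $H^{-1}$, these integrals converge in probability. Thus, on $[0,\tau]$,
\[
\dd(w+y+\zeta)=\big(\cL w+\Delta y-\PP\dv(u\otimes u)\big)\dd t+\sum_kB_kw\dd\beta_k .
\]
Adding the equation for $X$ gives \eqref{eq:main}.

If $K$ is large in terms of $L$, then \eqref{eq:z} gives $\tn z\le K/24$. Hence $\Pb(\|z\|\ge K/6)\le1/16$. Outside this event, Theorem \ref{t:map} gives
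\[
\|u\|\ge K/3-K/6-L-1\ge K/12
\]
for large $K$. This proves \eqref{eq:large}.

\subsubsection{Continuity of the energy}
Assume the hypotheses of Theorem \ref{t:main}(2). Then $\zeta=0$ and $\cL=\Delta$. On $[0,\tau]$, the process $\pi z=z$ is the convolution of Lemma \ref{l:conv} with $f=\mathbf 1_{[0,\tau]}F(u)$ and $g=\mathbf 1_{[0,\tau]}G(u)$.

Suppose that $u\in L^r(0,\tau;H)$ almost surely, as is the case for $r=2$. Apply \eqref{eq:sub} and Lemma \ref{l:conv}, and then Theorem \ref{t:map}(4) pathwise with $t_0=\tau$. This gives $u\in L^{\bar r}(0,\tau;H)$. After finitely many repetitions, $\bar r=\infty$. At that point $z$ is a uniform limit of the continuous paths $\Pi_Nz$, and $w+y$ is continuous in $H$. So $u\in C([0,\tau];H)$. \qed

\subsection{Proof of Theorem \ref{t:main}}
We use the augmented filtration generated by $u_0,\beta,W$, so all the solutions below are probabilistically strong.

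\emph{Unbounded data.} Choose $L>0$ so that $\Omega_1=\{\|u_0\|_{-1}\le L\}$ has probability at least $7/8$. For $j\ge2$, let $\Omega_j=\{(j-1)L<\|u_0\|_{-1}\le jL\}$. Apply Proposition \ref{p:local} to $\mathbf 1_{\Omega_j}u_0$ with tolerance $2^{-j}\eps$, and use the $j$th solution on $\Omega_j\in\cF_0$. This gives a solution with datum $u_0$ up to a stopping time $\tau\le h$, with $\Pb(\tau<h)\le\eps$. If $\eps=1/8$ and $K\ge K_0(L)$, then \eqref{eq:large} for $j=1$ gives
\begin{equation}\label{eq:large2}
\Pb\big(\tau=h,\ \|u\|\ge K/12\big)\ge3/4 .
\end{equation}

\emph{Global solutions.} Let $T_1$ be this stopping time. Suppose that $u$ is defined up to a bounded stopping time $T_i$. Repeat the previous paragraph with datum $u(T_i)$, filtration $(\cF_{T_i+t})$, the shifted Wiener process, $K=4$ and $\eps=2^{-i}$. Concatenation extends $u$ to a stopping time $T_{i+1}\le T_i+h$, with $\Pb(T_{i+1}<T_i+h)\le2^{-i}$. By the Borel--Cantelli lemma, $T_i\to\infty$ almost surely. We obtain a global solution $u^K$ with the regularity in (1). Under the hypotheses of (2), it is continuous in $H$.

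\emph{Distinct laws.} By \eqref{eq:large2}, $\Pb(\|u^K\|\ge K/12)\ge3/4$ for all large $K$. The laws of the random variables $\|u^K\|$ are therefore not tight, and so infinitely many of them are distinct.

\emph{Spatial regularity in (2).} The mild form of the equation is $u=e^{t\Delta}u_0+z-\cT(u\otimes u)$, where $z$ is now the convolution of $F(u)$ and $G(u)$ from time zero. By Lemma \ref{l:conv}, $z$ is continuous in $H^\nu$. It follows that $\cT(u\otimes u)$ is continuous in $L^2$. It is also continuous in $W^{1/4,6/5}$, because $u\otimes u$ is continuous in $L^1$ and $e^{t\Delta}\PP\dv:L^1\to W^{1/4,6/5}$ has norm $O(t^{-7/8})$. Interpolation gives continuity in $W^{\vartheta,p}$ for each $p<2$ and some $\vartheta>0$. Finally, $e^{t\Delta}u_0$ is smooth for $t>0$. \qed

\section{Non-existence beyond the critical range}\label{s:no}

\begin{proof}[Proof of Theorem \ref{t:no}]
Suppose that $u$ is a solution up to $\tau$, with $\Pb(\tau>0)>0$. By Fubini's theorem there is a deterministic $T>0$ such that $\Omega'=\{\tau>T,\ u(T)\in H\}$ has positive probability. Put
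\[
\mathcal E=\int_0^{T\wedge\tau}\|u\|_0^2\dd t<\infty .
\]
In the equations for $\langle u,\phi_j\rangle$ and $\langle u,\psi_j\rangle$, the nonlinear terms form a vector of length at most $2k_j\|u\|_0^2$.

(1) Let $O_j(t)=k_j\int_0^te^{-k_j^2(t-s)}\dd b_j$. On $\Omega'$, variation of constants gives
\[
\int_0^T|\langle u,\phi_j\rangle-O_j|\dd t\le k_j^{-1}(\|u_0\|_{-1}+2\mathcal E).
\]
This is summable in $j$. Also $\langle u(t),\phi_j\rangle\to0$ whenever $u(t)\in H$. Hence, on $\Omega'$, $O_j(t)\to0$ for almost every $t<T$. But for fixed $t>0$ the $O_j(t)$ are independent centered Gaussian variables with variances tending to $1/2$. Almost surely they do not tend to zero. This contradicts Fubini's theorem.

(2) Let $X_j=(\langle u,\phi_j\rangle,\langle u,\psi_j\rangle)$ and $(x_1,x_2)^\perp=(x_2,-x_1)$. Then
\[
\dd X_j=(-k_j^2X_j+n_j)\dd t+\sqrt2k_jX_j^\perp\dd\beta_1+j^{-1}k_j\dd(b_j,b_j'),\qquad|n_j|\le2k_j\|u\|_0^2 .
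\]
Apply It\^o's formula to $\Psi(X)=(1+|X|^2)^{1/2}$. The $\beta_1$ integral vanishes, and its It\^o correction $k_j^2|X_j|^2/\Psi$ cancels the viscous term. Moreover
\[
|\nabla\Psi|\le1,\qquad\Delta\Psi\ge1/\Psi,\qquad\Psi(X_j)\le1+\|u\|_0 .
\]
On $\Omega'$ we obtain
\[
\frac{k_j^2}{2j^2}\int_0^T\frac{\mathrm dt}{1+\|u(t)\|_0}\le1+\|u(T)\|_0+2k_j\mathcal E+\frac{k_j}j|\mathcal M_j|,
\]
where $\mathcal M_j=\int_0^{T\wedge\tau}\nabla\Psi(X_j)\cdot\mathrm d(b_j,b_j')$. Since $\E\mathcal M_j^2\le T$, we have $j\mathcal M_j/k_j\to0$ almost surely. Multiply the inequality by $j^2/k_j^2$ and let $j\to\infty$. The integral on the left must then vanish, which is impossible because $u(t)\in H$ for almost every $t$.
\end{proof}

\appendix

\section{Intermittent jets}\label{s:jets}

We state the two results from the literature that are used in Section \ref{s:step}. The first is the geometric lemma \cite[Lemma 6.6]{BVs}.

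\begin{lemma}\label{l:geo}
There are $r_0\in(0,1)$, a finite set $\Xi\subset\mathbb S^2\cap\mathbb Q^3$, and functions $\gamma_\xi$, $\xi\in\Xi$, that are smooth near the ball $\{|S-\mathrm{Id}|\le r_0\}$ of symmetric matrices, such that
\[
S=\sum_{\xi\in\Xi}\gamma_\xi(S)^2\,\xi\otimes\xi
\]
on that ball.
\end{lemma}

The second is the construction of the jets of \cite{BCV}, in the form of \cite[Section 7.4]{BVs}. We take the parameters used in \cite{LZ}, namely $r_\perp=\lambda^{-7/8}$, $r_\|=\lambda^{-1/2}$ and speed $\lambda^{5/4}$. In the notation of \cite{BVs}, $\varrho_\xi=\psi_{(\xi)}\phi_{(\xi)}$.

\begin{lemma}
For all large $\lambda$ with $\lambda^{1/8}\in\mathbb N$, there are smooth scalar functions $\varrho_\xi(t,x)$ and vector fields $V_\xi(t,x)$, $\xi\in\Xi$, with the following properties. The $\varrho_\xi$ have pairwise disjoint supports and are $2\pi\lambda^{-1/8}$-periodic in each space variable. They satisfy
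\[
\int_{\T^3}\varrho_\xi^2\dd x=1,\qquad\partial_t\varrho_\xi=\lambda^{5/4}\xi\cdot\nabla\varrho_\xi .
\]
With $\varsigma(p)=\frac94(1-\frac1p)$, for $p\in[1,\infty]$ and $i,j\ge0$, uniformly in time,
\begin{equation}\label{eq:jet}
\begin{aligned}
\|\nabla^i\partial_t^j\varrho_\xi\|_{L^p}+\lambda^2\|\nabla^i\partial_t^jV_\xi\|_{L^p}+\lambda^{3/8}\|\nabla^i\partial_t^j(\curl\curl V_\xi-\varrho_\xi\xi)\|_{L^p}&\\
\lesssim\lambda^{\varsigma(p)-9/8+i+15j/8}.&
\end{aligned}
\end{equation}
\end{lemma}

Leibniz' rule and H\"older's inequality then give
\begin{equation}\label{eq:jet2}
\|\nabla^i\partial_t^j(\varrho_\xi^2)\|_{L^p}\lesssim\lambda^{\varsigma(p)+i+15j/8}.
\end{equation}

\begin{thebibliography}{99}

\bibitem{Ag} A. Agresti, On the absence of blow-up in the 3D Navier--Stokes equations with transport noise, arXiv:2607.15140.

\bibitem{An} P. Anjolras, Path-connectedness of incompressible Euler solutions, arXiv:2504.20737.

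\bibitem{BCV} T. Buckmaster, M. Colombo, V. Vicol, Wild solutions of the Navier--Stokes equations whose singular sets in time have Hausdorff dimension strictly less than 1, J. Eur. Math. Soc. 24 (2022).

\bibitem{BV} T. Buckmaster, V. Vicol, Nonuniqueness of weak solutions to the Navier--Stokes equation, Ann. of Math. 189 (2019).

\bibitem{BVs} T. Buckmaster, V. Vicol, Convex integration and phenomenologies in turbulence, EMS Surv. Math. Sci. 6 (2019).

\bibitem{BMS} J. Burczak, S. Modena, L. Sz\'ekelyhidi Jr., Non uniqueness of power-law flows, Comm. Math. Phys. 388 (2021).

\bibitem{CH} A. Cheskidov, H. Hou, Global existence of smooth solutions to the Navier--Stokes equations for initial data with infinite energy, arXiv:2610.18797.

\bibitem{CZZ} A. Cheskidov, Z. Zeng, D. Zhang, Existence and non-uniqueness of weak solutions with continuous energy to the 3D deterministic and stochastic Navier--Stokes equations, arXiv:2407.17463.

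\bibitem{CM} M. Coghi, M. Maurelli, Existence and uniqueness by Kraichnan noise for 2D Euler equations with unbounded vorticity, arXiv preprint, 2023.

\bibitem{DZ} G. Da Prato, J. Zabczyk, Stochastic Equations in Infinite Dimensions, 2nd ed., Cambridge University Press, 2014.

\bibitem{DS} C. De Lellis, L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, Ann. of Math. 170 (2009).

\bibitem{FGP} F. Flandoli, M. Gubinelli, E. Priola, Well-posedness of the transport equation by stochastic perturbation, Invent. Math. 180 (2010).

\bibitem{HLP} M. Hofmanov\'a, T. Lange, U. Pappalettera, Global existence and non-uniqueness of 3D Euler equations perturbed by transport noise, arXiv:2212.12217.

\bibitem{HZZ23} M. Hofmanov\'a, R. Zhu, X. Zhu, Global-in-time probabilistically strong and Markov solutions to stochastic 3D Navier--Stokes equations: existence and non-uniqueness, Ann. Probab. 51 (2023).

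\bibitem{HZZ24} M. Hofmanov\'a, R. Zhu, X. Zhu, Nonuniqueness in law of stochastic 3D Navier--Stokes equations, J. Eur. Math. Soc. 26 (2024).

\bibitem{LR} W. Liu, M. R\"ockner, Stochastic Partial Differential Equations: An Introduction, Springer, 2015.

\bibitem{LZ} H. L\"u, Y. Zhu, Non-uniqueness in law of stochastic 3D Navier--Stokes equations with general multiplicative noise, arXiv preprint, May 2025.

\bibitem{MS} S. Modena, L. Sz\'ekelyhidi Jr., Non-uniqueness for the transport equation with Sobolev vector fields, Ann. PDE 4 (2018).

\bibitem{Pa} U. Pappalettera, Global existence and non-uniqueness for the Cauchy problem associated to 3D Navier--Stokes equations perturbed by transport noise, arXiv:2303.02363.

\end{thebibliography}

\end{document}
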